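\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}

\title[The cross-cap formula]{Gaussian multiplicative chaos with an antipodal image charge: the cross-cap formula of Liouville conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bulk Gaussian multiplicative chaos of boundary Liouville conformal field theory is built from the kernel $-\ln|z-w||1-z\overline{w}|$. Reversing the sign in the image term gives the free field on the real projective plane. For every $\gamma\in(0,2)$ we compute the conformally covariant moments of the resulting chaos with one insertion. This proves the formula predicted by Hikida in 2002 for the cross-cap constant, the structure constant that Liouville theory requires on non-orientable surfaces. It follows that the change of sign multiplies the moment of order $p$ by exactly $\cos(\pi\gamma^2p/4)$, and that in the one-point function a cross-cap can be replaced by a boundary weighted with a hyperbolic cosine of its chaos length. Only one of the two usual shift equations is available here. We replace the other by a growth bound in the imaginary direction, which comes from the self-adjointness of the radial evolution.
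\end{abstract}

\maketitle

\section{Introduction}
This paper concerns two random measures on the unit disk $\D$, defined for $\gamma\in(0,2)$ by
\begin{equation}\label{eq:measures}
 \mu^{\mathrm H}(d^2z)=(1-|z|^2)^{-\frac{\gamma^2}{2}}dM_{\mathrm N}(z),\qquad
 \mu^{\times}(d^2z)=(1+|z|^2)^{-\frac{\gamma^2}{2}}dM_{\times}(z).
\end{equation}
Here $M_{\mathrm N}$ and $M_\times$ are the Gaussian multiplicative chaos measures (see Section~\ref{subse:gmc}) of the centered Gaussian fields with covariances
\begin{equation}\label{eq:kernels}
 K_{\mathrm N}(z,w)=-\ln|z-w||1-z\overline w|,\qquad K_{\times}(z,w)=-\ln|z-w||1+z\overline w|.
\end{equation}
The image charge sits at $1/\overline w$ in the first kernel and at $-1/\overline w$ in the second. Up to conjugation, these are the only two antiholomorphic involutions of the Riemann sphere.

The first involution fixes the unit circle, and $\mu^{\mathrm H}$ is the bulk measure of boundary Liouville conformal field theory~\cite{HRV}. Its singularity at the circle lowers the moment threshold from $\frac4{\gamma^2}$ to $\frac2{\gamma^2}$~\cite{Huang23}. Huang and Liu~\cite{HL}, building on~\cite{RV19,Huang25}, found the corresponding tail profile in the half-plane by coupling the bulk measure to the boundary chaos $\mu^\partial$. Their motivation is the integrability of Liouville theory, that is, the existence of closed formulas for suitable moments of such measures.

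The second involution has no fixed point. It glues opposite points of the circle into a \emph{cross-cap}, and $\mu^\times$ is the volume form of Liouville theory on the real projective plane $\mathbb{RP}^2$. For orientable surfaces the structure constants are now known, on the sphere~\cite{KRV} and on the disk~\cite{Remy,ARS,ARSZ}, and they are the input of the conformal bootstrap~\cite{GKRV,GRW}. A non-orientable surface is an orientable one with some holes closed by cross-caps, so one more constant is needed: the one-point function of $\mathbb{RP}^2$. A formula for it was predicted by Hikida~\cite{Hikida}, see also~\cite{Nakayama}. To our knowledge it had not been proved. We prove it in the whole subcritical range.

\subsection{Main result of this paper}
Set $b=\frac\gamma2$, $Q=b+\frac1b$ and $l(x)=\frac{\Gamma(x)}{\Gamma(1-x)}$. For $p>0$ and $\alpha=Q-\gamma p$, let
\begin{equation*}
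 A^\times_p=\int_\D|z|^{-\gamma\alpha}\mu^\times(d^2z),\qquad A^{\mathrm H}_p=\int_\D|z|^{-\gamma\alpha}\mu^{\mathrm H}(d^2z),\qquad U(p)=\E\big[(A^\times_p)^p\big].
\end{equation*}
The relation $p=\frac{Q-\alpha}\gamma$ between the order of the moment and the weight of the insertion is the one imposed by conformal covariance. The moment $U(p)$ is finite exactly when $p<\frac4{\gamma^2}$.

\begin{theo}[The cross-cap formula]\label{th:main}
For all $\gamma\in(0,2)$ and $0<p<\frac4{\gamma^2}$ we have $U(p)=U_*(p)$, where
\begin{equation}\label{eq:main}
 U_*(p)=2\pi\left(\frac{\pi\, l(b^2)}{4^{1+b^2}}\right)^{p}\frac{\Gamma(1-b^2p)}{\Gamma(\frac12+p)\,\Gamma(\frac12+b^2p)}.
\end{equation}
\end{theo}

The one-point function of $\mathbb{RP}^2$ with cosmological constant $\Lambda>0$ is the integral of $e^{(\alpha-Q)c}\,\E[\exp(-\Lambda e^{\gamma c}A^\times_p)]$ over $c\in\R$. As on the disk, the Taylor terms of the exponential of order less than $p$ are subtracted. For non-integer $p$ the result is $\gamma^{-1}\Gamma(-p)\Lambda^pU(p)$, which by Theorem~\ref{th:main} equals
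\begin{equation*}
 \frac4\gamma\Big(\pi\Lambda\, l\big(\tfrac{\gamma^2}4\big)\Big)^{\frac{Q-\alpha}\gamma}
 \Gamma\Big(\frac{\gamma\alpha}2-\frac{\gamma^2}4\Big)\Gamma\Big(\frac{2\alpha}\gamma-\frac4{\gamma^2}-1\Big)
 \cos\Big(\frac{\pi\gamma}4(Q-\alpha)\Big)\cos\Big(\frac\pi\gamma(Q-\alpha)\Big).
\end{equation*}
This is Hikida's formula, written in the probabilistic conventions.

Theorem~\ref{th:main} ties the projective plane to the joint law of the bulk and boundary measures. Let $L=\mu^\partial(\partial\D)$, where $\mu^\partial$ is the chaos of parameter $\frac\gamma2$ on the circle, with mean $d\theta$, built from the same field as $\mu^{\mathrm H}$.

\begin{coro}[A cross-cap as a weighted boundary]\label{coro:boundary}
For $0<p<\frac2{\gamma^2}$,
\begin{equation}\label{eq:cos}
 \E\big[(A^\times_p)^p\big]=\cos\Big(\frac{\pi\gamma^2p}4\Big)\,\E\big[(A^{\mathrm H}_p)^p\big].
\end{equation}
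If moreover $p<1$, then for $\Lambda>0$ and $\varkappa=\big(\frac\Lambda2\tan\frac{\pi\gamma^2}8\big)^{1/2}$,
\begin{equation}\label{eq:cosh}
 \int_\R e^{-\gamma pc}\,\E\Big[e^{-\Lambda e^{\gamma c}A^\times_p}-1\Big]dc
 =\int_\R e^{-\gamma pc}\,\E\Big[e^{-\Lambda e^{\gamma c}A^{\mathrm H}_p}\cosh\big(\varkappa e^{\frac\gamma2c}L\big)-1\Big]dc.
\end{equation}
\end{coro}

The first zero of the cosine in~\eqref{eq:cos} lies at the tail exponent $\frac2{\gamma^2}$ of~\cite{HL}. It cancels the pole created by the boundary singularity, and the next pole is the bulk one at $\frac4{\gamma^2}$. We do not treat $\gamma=2$, and we do not carry out the bootstrap on general non-orientable surfaces, for which Theorem~\ref{th:main} supplies the missing constant.

\subsection{On the novelty of our strategy}
The usual way to compute a structure constant goes back to Teschner~\cite{Teschner}. One adds a degenerate insertion of weight $-\chi$, with $\chi\in\{\frac\gamma2,\frac2\gamma\}$. Each value of $\chi$ gives a differential equation and then a shift equation, and the two shift equations together determine the answer. Kupiainen, Rhodes and Vargas made this rigorous on the sphere~\cite{KRVlocal,KRV}. The crossing relation that we use on $\mathbb{RP}^2$ is the one of~\cite{Hikida}.

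On $\mathbb{RP}^2$, however, the second degenerate correlation function is never a finite moment. Its order is $\frac1\gamma(Q-\alpha+\frac2\gamma)$. Integrability at the origin requires $Q-\alpha>\frac2\gamma$, while integrability in the bulk requires $Q-\alpha<\frac2\gamma$. For the boundary length on the disk, Remy~\cite{Remy} needed only one shift equation, because he was computing the moments of a single random variable. Our variable $A^\times_p$ changes with $p$. For the area on the disk, Ang, Remy and Sun~\cite{ARS} used the mating of trees together with Remy's formula, and the projective plane has no boundary length to start from.

One shift equation determines $U$ up to a function of period $1$. Our main observation is that a soft Hilbert space argument removes this ambiguity. We express $U$ through the resolvent of the self-adjoint generator of the radial evolution. This continues $U$ to a vertical strip of width greater than $1$, with growth of exponential type less than $2\pi$ on one line, so the periodic factor is constant. The generator is the Liouville Hamiltonian of~\cite{GKRV}, where its eigenfunctions are also continued by resolvent methods. We use nothing about it beyond its positivity and its Feynman--Kac formula. In particular, the proof of Theorem~\ref{th:main} relies on no earlier exact formula of Liouville theory.

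\subsection{Structure of this paper}
In Section~\ref{sec:background}, we collect the facts on chaos measures and on the radial decomposition that we need.

In Section~\ref{sec:strategy}, we state the two propositions on which the proof rests and explain the second one heuristically.

In Section~\ref{sec:shift}, we prove the shift equation.

In Section~\ref{sec:constant}, we prove the growth bounds and deduce Theorem~\ref{th:main}.

In Section~\ref{sec:extension}, we prove Corollary~\ref{coro:boundary} and give the formula in the round metric. The appendix lists the special function identities that are used.

\section{Mathematical background}\label{sec:background}

\subsection{Gaussian multiplicative chaos}\label{subse:gmc}
The chaos of a log-correlated field $X$ is the limit in probability of the measures $\exp(\gamma X_\epsilon-\frac{\gamma^2}2\E[X_\epsilon^2])d^2z$, where $X_\epsilon$ is a mollification of $X$. From now on $X$ has covariance $K_\times$. The disk is a finite union of sectors on each of which $K_\times=-\ln|z-w|+O(1)$, so the classical theory~\cite{Kahane,RV14,BP} applies. In particular $\mu^\times$ has no atoms, and for $0<s<\frac4{\gamma^2}$, $x\in\C$ and $r\le1$,
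\begin{equation*}
 \E\big[\mu^\times(B(x,r))^s\big]\le Cr^{(2+\frac{\gamma^2}2)s-\frac{\gamma^2}2s^2}.
\end{equation*}
Write $\mu_p(d^2z)=|z|^{\gamma^2p-2-\frac{\gamma^2}2}\mu^\times(d^2z)$, so that $A_p^\times=\mu_p(\D)$. Summing over dyadic annuli, by subadditivity if $s\le1$ and by Minkowski's inequality if $s>1$, gives
\begin{align}
 \E\big[\mu_p(B(0,r))^s\big]&\le Cr^{\gamma^2s(p-\frac s2)},&&0<s<\min\big(2p,\tfrac4{\gamma^2}\big),\label{eq:mom1}\\
 \E\Big[\Big(\int_{B(x,r)}|y-x|^{-\gamma^2}\mu^\times(d^2y)\Big)^s\Big]&\le Cr^{(2-\frac{\gamma^2}2)s-\frac{\gamma^2}2s^2},&&0<s<\tfrac4{\gamma^2}-1.\label{eq:mom2}
\end{align}
By Kahane's convexity inequality, the moments in~\eqref{eq:mom1} are also bounded uniformly along mollifications. We will use the Girsanov identity behind the localization trick:
\begin{equation}\label{eq:girsanov}
 \E\Big[\Phi(\mu^\times)\int\psi\,d\mu^\times\Big]=\int_\D\psi(x)(1+|x|^2)^{-2b^2}\,\E\big[\Phi(e^{\gamma^2K_\times(x,\cdot)}\mu^\times)\big]d^2x.
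\end{equation}

\subsection{Radial decomposition}\label{subse:radial}
Let $B$ be a standard Brownian motion and let
\begin{equation*}
 \varphi_t(\theta)=\sum_{n\ge1}n^{-1/2}\big(x_n(t)\cos n\theta+y_n(t)\sin n\theta\big).
\end{equation*}
Here $x_n,y_n$ are independent Ornstein--Uhlenbeck processes with rate $n$ and stationary variance $1$, independent of $B$. We write $\mathbf P,\mathbf E$ for the stationary law, $\mathbf E_\varphi$ for the process started from $\varphi$, and $P_t=e^{-t\mathsf N}$ for its semigroup on $L^2(\mathbf P)$. Norms $\|\cdot\|_m$ of functions of $\varphi$ refer to $L^m(\mathbf P)$. Nelson's hypercontractivity theorem~\cite{Nelson} gives $\|P_tg\|_m\le\|g\|_2$ whenever $e^{2t}\ge m-1$.

Under $\mathbf P$, the field $X(e^{-t+i\theta})=B_t+\varphi_t(\theta)$ has covariance $-\ln|z-w|$. If instead $x_n(0),y_n(0)$ are independent centered Gaussian variables of variance $1+(-1)^n$, the covariance gains the term $-\ln|1+z\overline w|$. So this initial law produces the kernel $K_\times$, and we keep the notation $\mathbb P,\E$ for it. At time $t>0$ the $n$-th modes have variance $1+(-1)^ne^{-2nt}$ under $\mathbb P$. Hence $\varphi_t$ has a density $r_t$ with respect to $\mathbf P$. We have $r_{t+u}=P_ur_t$, and a Gaussian integral gives
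\begin{equation}\label{eq:rt}
 \|r_t\|_2^2=\prod_{n\ge1}\frac1{1-e^{-4nt}}=\exp\Big(\sum_{k\ge1}\frac1{k(e^{4kt}-1)}\Big)\le e^{\frac{\pi^2}{24t}}.
\end{equation}

Let $N(ds,d\theta)$ be the chaos of the lateral noise $\varphi$, renormalized under both laws with the \emph{stationary} variance, and set
\begin{equation*}
 I_t=\int_0^t\int_0^{2\pi}e^{\gamma B_s}N(ds,d\theta).
\end{equation*}
Under $\mathbb P$ the extra variance is $-\ln(1+|z|^2)$, which produces the weight in~\eqref{eq:measures}. Thus $A^\times_p=\iint e^{\gamma(B_s-\nu s)}N(ds,d\theta)$, where here and below
\begin{equation*}
 \nu=\gamma p.
\end{equation*}
By the Cameron--Martin formula for $B$,
\begin{equation}\label{eq:Ut}
 U_t(p):=\E\big[e^{-\nu B_t-\frac{\nu^2}2t}I_t^p\big]=\E\big[\mu_p(\{|z|>e^{-t}\})^p\big]\uparrow U(p)\qquad(t\to\infty).
\end{equation}
The first expectation is holomorphic in $p$ on $0<\re p<\frac4{\gamma^2}$.

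\subsection{The Feynman--Kac semigroup}\label{subse:FK}
Let $\cH=L^2(dc\otimes\mathbf P)$ with $c\in\R$, and write $\langle f,g\rangle=\int\mathbf E[fg]\,dc$, without complex conjugation. Define
\begin{equation*}
 T_tf(c,\varphi)=\mathbf E_\varphi\big[e^{-e^{\gamma c}I_t}f(c+B_t,\varphi_t)\big].
\end{equation*}
The Markov process $(c+B_t,\varphi_t)$ is reversible for $dc\otimes\mathbf P$, and $e^{\gamma c}I_t$ is a continuous additive functional of it. Hence $T_t$ is a strongly continuous semigroup of self-adjoint contractions. So $T_t=e^{-tH}$ with $H\ge0$. Up to an additive constant, $H$ is the Hamiltonian of~\cite{GKRV}. We use the same formula for $T_tf$ when $f\notin\cH$.

The cross-cap enters through the functions
\begin{equation}\label{eq:Ct}
 \cC_t(c,\varphi)=r_t(\varphi)\,\E\big[\exp(-e^{\gamma(c-B_t)}I_t)\,\big|\,\varphi_t=\varphi\big],\qquad t>0.
\end{equation}
They satisfy $0\le\cC_t\le r_t$ and $\langle\cC_t,f\rangle=\int\E[e^{-e^{\gamma c}I_t}f(c+B_t,\varphi_t)]\,dc$. By the Markov property, $\langle\cC_t,T_uf\rangle=\langle\cC_{t+u},f\rangle$.

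\section{Strategy of proof and some heuristics}\label{sec:strategy}

\subsection{Two propositions}
The function $U_*$ is holomorphic and has no zero on $0<\re p<\frac4{\gamma^2}$. Theorem~\ref{th:main} will follow from two statements.

\begin{prop}[Shift equation]\label{prop:shift}
If $0<p<1$ and $b(p+1)<1$, then
\begin{equation*}
 \frac{U(p+1)}{U_*(p+1)}=\frac{U(p)}{U_*(p)}.
\end{equation*}
\end{prop}

\begin{prop}[Growth in the imaginary direction]\label{prop:growth}
The function $U$ is real analytic on $(0,\frac4{\gamma^2})$. For some $p_1\in(1,\frac4{\gamma^2})$ it extends holomorphically to the strip $0<\re p<p_1$, and
\begin{enumerate}
 \item[(i)] $|U(x+iy)|\le Ce^{Cy^2}$, uniformly for $x$ in compact subsets of $(0,p_1)$;
 \item[(ii)] $|U(\frac14+iy)|\le Ce^{5|y|}$ for all $y\in\R$.
\end{enumerate}
\end{prop}

\subsection{Heuristics for the growth bound}
This paragraph is not used in the proofs. Let $\nu=\sigma+i\tau$. Taking absolute values in~\eqref{eq:Ut} costs a factor $e^{\tau^2t/2}$, so the limit $t\to\infty$ can be controlled directly only for small $\tau$. But the long-time part of $U$ is a Laplace transform of the semigroup, that is, a value of $(H+\frac{\nu^2}2)^{-1}$. The spectral theorem bounds this resolvent for all $\tau$.

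To use it we must place the cross-cap in $L^2(\mathbf P)$, by running the evolution for a short time $t$. This costs $e^{\tau^2t/2}$ from the complex drift and $e^{\pi^2/(48t)}$ from~\eqref{eq:rt}. Taking $t$ of order $1/|\tau|$ gives exponential growth. Because $\gamma<2$, the rate is too small for a non-constant periodic factor.

\section{The shift equation}\label{sec:shift}
In this section $p$ is as in Proposition~\ref{prop:shift}, and
\begin{equation*}
 q=p+1,\qquad\lambda=b^2(2p+1).
\end{equation*}
Note that $q<\min(2,2p+1,\frac4{\gamma^2})$ and $\lambda<b^2q^2<1$. We add the degenerate insertion at $z\in\C$:
\begin{equation*}
 A(z)=\int_\D|x-z|^{2b^2}|1+x\overline z|^{2b^2}\mu_{p+\frac12}(d^2x),\qquad F(u)=\E[A(z)^q],\qquad u=|z|^2.
\end{equation*}
The expectation depends only on $u$ by rotation invariance. By~\eqref{eq:mom1}, $A(z)$ has moments of order slightly above $q$. Also $A(0)=A^\times_q$, so $F(0)=U(q)$.

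\subsection{Localized moments}
\begin{lemm}\label{lemm:loc}
For $p'\in\{p+\frac12,q\}$, the radial function
\begin{equation*}
 \omega_{p'}(x)=(1+|x|^2)^{-2b^2}\,\E\Big[\Big(\int_\D e^{\gamma^2K_\times(x,y)}\mu_{p'}(d^2y)\Big)^p\Big]
\end{equation*}
is bounded on $\{r\le|x|<1\}$ for every $r>0$. Moreover $\omega_q(x)\to U(p)$ as $x\to0$. In particular $\omega_q$ is bounded on $\D\setminus\{0\}$.
\end{lemm}
\begin{proof}
For $|x|\ge r$, the integrand has singularities at $0$, $x$ and $-1/\overline x$, which stay apart. Apply~\eqref{eq:mom1} at the first and~\eqref{eq:mom2} at the other two.

Now let $x\to0$. On $\{|y-x|\ge|x|/2\}$ we have $e^{\gamma^2K_\times(x,y)}\le C|y|^{-\gamma^2}$, and $|y|^{-\gamma^2}\mu_q=\mu_p$. By dominated convergence, the $p$-th moment of this part tends to $U(p)$. By~\eqref{eq:mom2}, the $p$-th moment of the integral over $\{|y-x|<|x|/2\}$ is $O(|x|^{\gamma^2p^2/2})$. Subadditivity concludes the proof.
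\end{proof}

\subsection{A differential equation}
\begin{lemm}\label{lemm:ode}
The function $G(t)=e^{-qb^2t}F(e^t)$ is smooth and even on $\R$, and
\begin{equation}\label{eq:ode}
 G''(t)=b^2\tanh(t/2)\,G'(t)+pq\,b^4\,G(t).
\end{equation}
\end{lemm}
\begin{proof}
\emph{Step 1: the double cover.} We work on the cylinder $\Sigma=\C/2\pi i\mathbb Z$, with $x=e^\xi$, $z=e^\zeta$ and the isometric involution $\xi^*=-\overline\xi+i\pi$. Write $\partial$ for the holomorphic derivative and put
\begin{equation*}
 k(\xi)=-\ln|2\sinh(\xi/2)|,\qquad h(\xi)=\tfrac12\coth(\xi/2)=-2\partial k(\xi),\qquad a(\xi)=|\re\xi|.
\end{equation*}
We will use $k(\xi^*-\eta)=k(\xi-\eta^*)$ and
\begin{equation}\label{eq:addition}
 \partial h=\tfrac14-h^2,\qquad \big(h(\xi)-h(\eta)\big)h(\xi-\eta)=\tfrac14-h(\xi)h(\eta).
\end{equation}
Let $Y(\xi)=X(e^\xi)$ for $\re\xi<0$ and $Y(\xi^*)=Y(\xi)$. Its covariance on all of $\Sigma$ is
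\begin{equation*}
 k(\xi-\eta)+k(\xi-\eta^*)+a(\xi)+a(\eta).
\end{equation*}
Let $Y_\epsilon$ and $a_\epsilon$ be the convolutions of $Y$ and $a$ with a smooth radial mollifier of range $\epsilon$. Let $k_\epsilon$ be $k$ convolved twice with it. Define the $*$-invariant measures
\begin{equation*}
 \fm_\epsilon=w\,e^{\gamma Y_\epsilon-\frac{\gamma^2}2k_\epsilon(0)}d^2\xi,\qquad w(\xi)=\exp\big(-2b^2k(\xi-\zeta)-2b^2k(\xi-\zeta^*)-4b^2q\,a(\xi)\big).
\end{equation*}
They converge in probability to a finite measure $\fm$. On $\{\re\xi<0\}$, the limit of $\fm_\epsilon/w$ is the measure $|x|^{-2-2b^2}\mu^\times(d^2x)$. It follows that $\cA:=\frac12\fm(\Sigma)$ equals $|z|^{-2b^2}A(z)$, so that $\E[\cA^q]=G(t)$ with $t=\zeta+\overline\zeta$. Since $w$ is unchanged when $\zeta$ is replaced by $\zeta^*$, the function $G$ is even.

Let $d(\xi)=\min(1,|\xi-\zeta|,|\xi-\zeta^*|)$, with distances taken on $\Sigma$. We have $w\le Cd^{2b^2}$ on $\{d<1\}$. By~\eqref{eq:girsanov} and Lemma~\ref{lemm:loc}, locally uniformly in $\zeta$,
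\begin{equation}\label{eq:dom}
 \E\big[\cA^p\,\fm(d^{-2})\big]\le C,\qquad\text{and hence}\qquad\E\big[\cA^{p-1}\,\fm(d^{-1})^2\big]\le C
\end{equation}
by the Cauchy--Schwarz inequality.

\emph{Step 2: derivatives in $\zeta$.} Put $h_1(\xi)=h(\xi-\zeta)$ and $h_2(\xi)=h_1(\xi^*)$. Then $\partial_\zeta\ln w=-b^2(h_1+h_2)$. The function $|\cdot|^{2b^2}$ belongs to $W^{2,1}_{\mathrm{loc}}$. So $\cA$ is a positive continuous function of $\zeta$ in $W^{2,1}_{\mathrm{loc}}$. Using the $*$-invariance of $\fm$ and~\eqref{eq:addition},
\begin{equation*}
 \partial_\zeta\cA=-b^2\fm(h_1),\qquad\partial_\zeta^2\cA=b^2\fm(S),\qquad S=\tfrac14+(b^2-1)h_1^2+b^2h_1h_2.
\end{equation*}
The bounds~\eqref{eq:dom} justify the chain rule and the exchange with the expectation. In the sense of distributions,
\begin{equation}\label{eq:derivs}
 G'=-qb^2\,\E[\cA^p\fm(h_1)],\qquad\frac{G''}{qb^2}=\E[\cA^p\fm(S)]+pb^2\,\E[\cA^{p-1}\fm(h_1)^2].
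\end{equation}

\emph{Step 3: a Ward identity.} For a function $V$ on $\Sigma$, let $D_V(\xi,\eta)=(V(\xi)-V(\eta))h(\xi-\eta)$ and
\begin{equation*}
 J_V(\xi)=\partial V(\xi)+b^2V(\xi)\big(h(\xi-\zeta)+h(\xi-\zeta^*)\big)-b^2D_V(\xi,\xi^*).
\end{equation*}
We claim that if $V$ is smooth with compact support in $\Sigma\setminus\{\zeta,\zeta^*\}$, then
\begin{equation}\label{eq:ward}
 \E\big[\cA^p\fm(J_V)\big]=pb^2\,\E\Big[\cA^{p-1}\iint D_V\,d\fm\,d\fm\Big].
\end{equation}
Let $\cA_\epsilon=\frac12\fm_\epsilon(\Sigma)$. The integral of $\partial(V\fm_\epsilon)$ over $\Sigma$ vanishes, so
\begin{equation*}
 \E\Big[\cA_\epsilon^p\int\big(\partial V+V\partial\ln w+\gamma V\partial Y_\epsilon\big)d\fm_\epsilon\Big]=0.
\end{equation*}
We apply Gaussian integration by parts to $\gamma\partial Y_\epsilon(\xi)$. Since $\partial k_\epsilon(0)=0$ and $\fm_\epsilon$ is $*$-invariant, it is replaced by
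\begin{equation*}
 4b^2\partial k_\epsilon(\xi-\xi^*)+4b^2q\,\partial a_\epsilon(\xi)+\frac{4b^2p}{\cA_\epsilon}\int\partial k_\epsilon(\xi-\eta)\,\fm_\epsilon(d\eta).
\end{equation*}
The middle term and the part $-4b^2q\,\partial a$ of $\partial\ln w$ add up to a bounded function supported within distance $\epsilon$ of the circle $\{\re\xi=0\}$, which has no $\fm$-mass. The function $\partial k_\epsilon$ is odd. So we may symmetrize the first term under $\xi\leftrightarrow\xi^*$ and the third under $\xi\leftrightarrow\eta$. This gives~\eqref{eq:ward} for $\fm_\epsilon$, up to the term just discussed, with $D_V$ replaced by $-2(V(\xi)-V(\eta))\partial k_\epsilon(\xi-\eta)$. That kernel is bounded uniformly in $\epsilon$, and it equals $D_V$ when $|\xi-\eta|>2\epsilon$. As $\fm$ has no atoms, all the integrals converge in probability. The random variables are bounded by $C\cA_\epsilon^q$, which is uniformly integrable. This proves~\eqref{eq:ward}.

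\emph{Step 4: the choice of $V$.} Take $V=h_1+\vartheta$, where $\vartheta=h(\zeta-\zeta^*)=\frac12\tanh(t/2)$. Choose smooth compactly supported cut-offs $\chi_n\in[0,1]$ on $\Sigma\setminus\{\zeta,\zeta^*\}$, eventually equal to $1$ on every compact subset, with $|\nabla\chi_n|\le C/d$. Then $V_n=\chi_nV$ satisfies $|V_n|\le C/d$ and $|\nabla V_n|\le C/d^2$. It follows that
\begin{equation*}
 |D_{V_n}(\xi,\eta)|\le\frac C{d(\xi)d(\eta)},\qquad|J_{V_n}|\le\frac C{d^2}.
\end{equation*}
For the first bound, use the gradient estimate if $|\xi-\eta|\le\frac12\max(d(\xi),d(\eta))$ and the estimate on $|V_n|$ otherwise. By~\eqref{eq:dom} and dominated convergence, \eqref{eq:ward} holds for $V$.

By~\eqref{eq:addition}, $D_V(\xi,\eta)=\frac14-h_1(\xi)h_1(\eta)$. Since $V(\zeta^*)=0$, we also have $V(\xi)h(\xi-\zeta^*)=D_V(\xi,\zeta^*)=\frac14+\vartheta h_1(\xi)$. Therefore $J_V=S+2b^2\vartheta h_1$, and~\eqref{eq:ward} reads
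\begin{equation*}
 \E[\cA^p\fm(S)]+2b^2\vartheta\,\E[\cA^p\fm(h_1)]=pb^2\big(G-\E[\cA^{p-1}\fm(h_1)^2]\big).
\end{equation*}
Together with~\eqref{eq:derivs}, this is~\eqref{eq:ode} in the sense of distributions. Hence $G$ is smooth.
\end{proof}

\subsection{Expansion at the origin}
\begin{lemm}\label{lemm:ope}
As $u\to0$,
\begin{equation*}
 F(u)=U(q)+C_2u^\lambda+o(u^\lambda),\qquad C_2=\pi q\,l(2b^2p)\,l(1+b^2)\,l(-\lambda)\,U(p).
\end{equation*}
\end{lemm}
\begin{proof}
Let $|z|\le\frac14$ and $A=A(0)$. Write $A(z)-A=\Delta_1+\Delta_2$, where $\Delta_1$ comes from $\{|x|\le2|z|\}$ and $\Delta_2$ from its complement. Since $1<q<2$, the Taylor remainder $|(A+\Delta)^q-A^q-qA^p\Delta|$ is at most $C\min(|\Delta|^q,A^{q-2}\Delta^2)$ for $\Delta\ge-A$. Hence
\begin{equation*}
 \big|F(u)-U(q)-q\,\E[A^p(A(z)-A)]\big|\le C\,\E[|\Delta_1|^q]+C\,\E[A^{q-2}\Delta_2^2].
\end{equation*}
We have $|\Delta_1|\le C|z|^{2b^2}\mu_{p+1/2}(B(0,2|z|))$, so $\E[|\Delta_1|^q]\le Cu^{b^2q^2}$ by~\eqref{eq:mom1}. Next let $a_j=\mu_q(\{2^{-j-1}<|x|\le2^{-j}\})$. Then $a_j\le A$ and $|\Delta_2|\le C|z|\sum2^ja_j$, where the sum is over $j\ge0$ with $2^{-j}\ge|z|$. By Minkowski's inequality and~\eqref{eq:mom1},
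\begin{equation*}
 \E[A^{q-2}\Delta_2^2]^{1/2}\le C|z|\sum2^j\,\E[a_j^q]^{1/2}\le C|z|\sum2^{j(1-b^2q^2)}\le C|z|^{b^2q^2}.
\end{equation*}
The remainder is thus $O(u^{b^2q^2})=o(u^\lambda)$.

For the linear term, apply~\eqref{eq:girsanov} and replace $x$ by $zx$:
\begin{equation*}
 \E[A^p(A(z)-A)]=u^\lambda\int_{|x|<1/|z|}|x|^{4b^2p-2}\big(|x-1|^{2b^2}|1+ux|^{2b^2}-|x|^{2b^2}\big)\omega_q(zx)\,d^2x.
\end{equation*}
We integrate over the angle first, which does not affect $\omega_q$. For $2\le|x|<1/|z|$ we have $u|x|\le|x|^{-1}$, and the first-order terms in $1/x$ and $ux$ average to zero. So the angular average of the bracket is $O(|x|^{2b^2-2})$, and that of the whole integrand is $O(|x|^{2\lambda-4})$. This is integrable at infinity since $\lambda<1$. By Lemma~\ref{lemm:loc} and dominated convergence, the integral tends to $U(p)$ times the integral~\eqref{eq:cbeta} with $r=2b^2p$ and $s=1+b^2$.
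\end{proof}

\subsection{Proof of Proposition~\ref{prop:shift}}
With $\mathsf D=u\frac d{du}$, equation~\eqref{eq:ode} becomes
\begin{equation*}
 \mathsf D(\mathsf D-\lambda)F+u(\mathsf D-b^2)(\mathsf D-2qb^2)F=0.
\end{equation*}
This is a hypergeometric equation in $-u$. Since $0<\lambda<1$, Lemma~\ref{lemm:ope} identifies the solution:
\begin{equation*}
 F(u)=U(q)\,{}_2F_1(-b^2,-2qb^2;1-\lambda;-u)+C_2\,u^\lambda\,{}_2F_1(2pb^2,-b^2;1+\lambda;-u).
\end{equation*}
As $G$ is even, $F(u)=u^{2qb^2}F(1/u)\sim U(q)u^{2qb^2}$ when $u\to\infty$. Comparing with~\eqref{eq:hyp} gives
\begin{equation*}
 U(q)=U(q)\frac{\Gamma(1-\lambda)\Gamma(\lambda)}{\Gamma(-b^2)\Gamma(1+b^2)}+C_2\frac{\Gamma(1+\lambda)\Gamma(\lambda)}{\Gamma(2pb^2)\Gamma(1+2qb^2)}.
\end{equation*}
The first fraction equals $-\sin(\pi b^2)/\sin(\pi\lambda)$, and $\sin(\pi\lambda)+\sin(\pi b^2)=2\sin(\pi qb^2)\cos(\pi pb^2)$. Insert the value of $C_2$, and use $l(1+b^2)=-b^4l(b^2)$ and $\Gamma(\lambda)\Gamma(-\lambda)=-\pi/(\lambda\sin\pi\lambda)$. We obtain
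\begin{equation*}
 \frac{U(q)}{U(p)}=\frac{\pi^2qb^4\,l(b^2)}{2\lambda\sin(\pi qb^2)\Gamma(1+2qb^2)\,\mathcal E(pb^2)}=\frac{\pi\,l(b^2)}{2(2p+1)}\,\frac{\mathcal E(qb^2)}{\mathcal E(pb^2)},
\end{equation*}
with $\mathcal E$ as in~\eqref{eq:E}. By~\eqref{eq:Ustar2}, the right-hand side is $U_*(q)/U_*(p)$.\qed

\section{Expression of the cross-cap constant}\label{sec:constant}
We now prove Proposition~\ref{prop:growth} and then Theorem~\ref{th:main}. Throughout, $p=x+iy$ and $\nu=\gamma p=\sigma+i\tau$. Constants are locally uniform in $\sigma>0$ and independent of $\tau$.

\subsection{Some preparations}
From~\eqref{eq:Ut},
\begin{equation}\label{eq:Utbound}
 |U_t(p)|\le e^{\tau^2t/2}\,U(x).
\end{equation}
The next lemma uses the argument of~\cite{KRV} for analyticity in the insertion weights.

\begin{lemm}\label{lemm:analytic}
The function $U$ is real analytic on $(0,\frac4{\gamma^2})$.
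\end{lemm}
\begin{proof}
The process $e^{-\nu B_t-\nu^2t/2}$ is a martingale, and $|v^p-v_0^p|\le\frac{|p|}x(v^x-v_0^x)$ for $v\ge v_0>0$. Hence
\begin{equation*}
 |U_{n+1}(p)-U_n(p)|\le\frac{|p|}x\,e^{\tau^2(n+1)/2}\big(U(x)-U_n(x)\big).
\end{equation*}
By~\eqref{eq:mom1}, with subadditivity if $x\le1$ and H\"older's inequality if $x>1$, we have $U(x)-U_n(x)\le Ce^{-\epsilon n}$ for some $\epsilon>0$, locally uniformly in $x$. So $U_n$ converges locally uniformly in a complex neighborhood of the interval.
\end{proof}

For $\beta\in\R$ let $\cH_\beta=\{f:e^{-\beta c}f\in\cH\}$, with the natural norm. For $\sigma>0$ let $R_\nu=(H+\frac{\nu^2}2)^{-1}$. For real $\nu$ this is $\int_0^\infty e^{-\nu^2t/2}T_t\,dt$. The following Phragm\'en--Lindel\"of argument is in the spirit of~\cite{CS}.

\begin{lemm}\label{lemm:resolvent}
The map $\nu\mapsto R_\nu$ is holomorphic from $\{\sigma>|\beta|\}$ to the bounded operators on $\cH_\beta$. Its norm is bounded on $\{\sigma\ge|\beta|+\epsilon\}$ for each $\epsilon>0$.
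\end{lemm}
\begin{proof}
For real $v$ we have $|v^2+\nu^2|=|\nu+iv||\nu-iv|\ge\sigma^2$. So the spectral theorem gives $\|R_\nu\|_{\cH\to\cH}\le2\sigma^{-2}$. Let $f,g$ be unit vectors of $\cH$, supported in $c\in[j,j+1]$ and $c\in[j',j'+1]$, and let $d=(|j-j'|-1)_+$. Dropping the factor $e^{-e^{\gamma c}I_t}$ gives $|\langle g,T_tf\rangle|\le(2\pi t)^{-1/2}e^{-d^2/2t}$. Hence $|\langle g,R_\nu f\rangle|\le\nu^{-1}e^{-\nu d}$ for real $\nu>0$.

Fix $\epsilon\in(0,1]$. The function $e^{(\nu-\epsilon)d}\langle g,R_\nu f\rangle$ is holomorphic and of exponential type on $\{\sigma\ge\epsilon\}$. It is bounded by $2\epsilon^{-2}$ on the line $\sigma=\epsilon$ and on the half-line $[\epsilon,\infty)$. The Phragm\'en--Lindel\"of principle, in each of the two quadrants, yields
\begin{equation*}
 |\langle g,R_\nu f\rangle|\le2\epsilon^{-2}e^{-(\sigma-\epsilon)d}\qquad(\sigma\ge\epsilon).
\end{equation*}
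Decompose $R_\nu$ into blocks indexed by $(j,j')$ and group them according to $j-j'$. For $\sigma\ge|\beta|+2\epsilon$, the resulting series converges in the operator norm of $\cH_\beta$, uniformly in $\nu$.
\end{proof}

\subsection{A resolvent formula}
For $0<\delta\le1$ define
\begin{equation*}
 f_\delta(c,\varphi)=\frac{e^{-\nu c}}\delta\,\mathbf E_\varphi\Big[e^{-\nu B_\delta-\frac{\nu^2}2\delta}\big(1-e^{-e^{\gamma c}I_\delta}\big)\Big].
\end{equation*}
Since $(1-e^{-v})^2\le\min(1,v)$ and $\mathbf E[e^{-2\sigma B_\delta}I_\delta]\le C$,
\begin{equation}\label{eq:fbound}
 \|f_\delta(c,\cdot)\|_2\le C\delta^{-1}e^{\tau^2\delta/2}e^{-\sigma c}\min(1,e^{\gamma c/2}).
\end{equation}
Thus $f_\delta\in\cH_\beta$ for $-\sigma<\beta<\frac\gamma2-\sigma$, and it depends holomorphically on $\nu$ in that range. Put $\Theta(p)=\Gamma(1-p)/\nu$. Its reciprocal is entire, and
\begin{equation}\label{eq:Theta}
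 \int_\R e^{-\nu c}\big(1-e^{-e^{\gamma c}v}\big)dc=\Theta(p)\,v^p\qquad(0<x<1,\ v\ge0).
\end{equation}

\begin{lemm}\label{lemm:formula}
For $t>0$, $0<\delta\le1$ and real $p\in(0,\frac12)$,
\begin{equation}\label{eq:formula}
 U(p)=\frac1\delta\int_t^{t+\delta}U_v(p)\,dv+\frac{e^{-\nu^2t/2}}{\Theta(p)}\,\langle\cC_t,R_\nu f_\delta\rangle.
\end{equation}
The right-hand side is holomorphic on $0<x<\frac12$, where
\begin{equation}\label{eq:pairbound}
 |\langle\cC_t,R_\nu f_\delta\rangle|\le C\delta^{-1}\exp\Big(\frac{\tau^2\delta}2+\frac{\pi^2}{48t}\Big).
\end{equation}
\end{lemm}
\begin{proof}
By the Markov property and~\eqref{eq:Theta}, for $v>0$,
\begin{align*}
 e^{-\nu^2v/2}\langle\cC_v,f_\delta\rangle
 &=\frac1\delta\int_\R e^{-\nu c}\,\E\Big[e^{-\nu B_{v+\delta}-\frac{\nu^2}2(v+\delta)}\big(e^{-e^{\gamma c}I_v}-e^{-e^{\gamma c}I_{v+\delta}}\big)\Big]dc\\
 &=\frac{\Theta(p)}\delta\big(U_{v+\delta}(p)-U_v(p)\big).
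\end{align*}
Integrate over $v\in(t,\infty)$. All the terms are nonnegative. The left side gives $e^{-\nu^2t/2}\langle\cC_t,R_\nu f_\delta\rangle$, and the right side telescopes by~\eqref{eq:Ut}. This is~\eqref{eq:formula}.

If $0<\sigma<\frac\gamma2$, then $f_\delta\in\cH_\beta\cap\cH_{-\beta}$ for small $\beta>0$. By Lemma~\ref{lemm:resolvent} the same holds for $R_\nu f_\delta$. This intersection embeds in $L^1(dc;L^2(\mathbf P))$. Now~\eqref{eq:pairbound} and holomorphy follow from $0\le\cC_t\le r_t$, \eqref{eq:rt} and~\eqref{eq:fbound}.
\end{proof}

\subsection{Continuation to a strip of width greater than one}\label{subse:wide}
The pairing in~\eqref{eq:formula} is restricted to $x<\frac12$ because $\cC_t$ does not decay as $c\to-\infty$. We split off a piece that can be paired with $R_\nu f_1$ explicitly and leaves a decaying remainder.

Fix $s\in(1,\min(2,\frac4{\gamma^2}))$. Choose $m'\in(2,2s)$ and $m$ with $\frac1m+\frac1{m'}=\frac12$, taking $m'$ so close to $2$ that $\frac m{m-1}<s$. Set $\kappa=\frac{\gamma s}{m'}$, so that $\kappa>\frac\gamma2$. Then fix $p_1>1$ with
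\begin{equation}\label{eq:p1}
 \gamma p_1<\kappa+\frac\gamma2,\qquad p_1\frac m{m-1}<s.
\end{equation}
Finally, fix $t>1$ with $e^{2(t-1)}\ge m-1$, and let
\begin{equation*}
 g=\big(\mathsf N+\tfrac{\nu^2}2\big)^{-1}r_t=P_{t-1}\big(\mathsf N+\tfrac{\nu^2}2\big)^{-1}r_1.
\end{equation*}
This is a function of $\varphi$ alone. By hypercontractivity it is holomorphic on $\{\sigma>0\}$ with values in $L^m(\mathbf P)$, and $\|g\|_m\le2\sigma^{-2}\|r_1\|_2$. Likewise $\|r_v\|_m\le\|r_1\|_2$ for $v\ge t$. The spectral theorem gives
\begin{equation*}
 g-e^{-\nu^2/2}P_1g=\int_0^1e^{-\nu^2u/2}r_{t+u}\,du.
\end{equation*}
Consequently $\int_0^1e^{-\nu^2u/2}\cC_{t+u}\,du=\Phi_0+\Phi_1$, where
\begin{equation*}
 \Phi_0=g-e^{-\nu^2/2}T_1g,\qquad
 \Phi_1=\int_0^1e^{-\nu^2u/2}(\cC_{t+u}-r_{t+u})\,du-e^{-\nu^2/2}(P_1g-T_1g).
\end{equation*}

\emph{The explicit part.} Let $Z_u(p)=\mathbf E[g(\varphi_0)e^{-\nu B_u-\nu^2u/2}I_u^p]$. By H\"older's inequality and~\eqref{eq:p1}, it is holomorphic on $0<x<p_1$ and bounded by $Ce^{\tau^2}$ for $u\le2$. For real $p\in(0,\frac12)$, the computation in Lemma~\ref{lemm:formula} gives
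\begin{equation*}
 e^{-\nu^2u/2}\langle g,T_uf_1\rangle=\Theta(p)(Z_{u+1}-Z_u).
\end{equation*}
This is absolutely integrable over $u>0$, because $\langle|g|,R_\nu f_1\rangle<\infty$. By the symmetry of $T_1$,
\begin{equation*}
 \langle\Phi_0,R_\nu f_1\rangle=\int_0^1e^{-\nu^2u/2}\langle g,T_uf_1\rangle\,du=\Theta(p)\int_0^1(Z_{u+1}-Z_u)\,du.
\end{equation*}
Apply~\eqref{eq:formula} with $\delta=1$ at time $t+u$ and average over $u\in[0,1]$. For real $p\in(0,\frac12)$ we get
\begin{equation}\label{eq:wide}
 U(p)=\int_0^1\!\!\int_0^1U_{t+u+v}(p)\,du\,dv+e^{-\nu^2t/2}\left(\int_0^1(Z_{u+1}-Z_u)\,du+\frac{\langle\Phi_1,R_\nu f_1\rangle}{\Theta(p)}\right).
\end{equation}

\emph{The remainder.} We have $(1-e^{-v})^{m'}\le\min(1,v^s)$ and $\mathbf E[I_1^s]<\infty$. So Jensen's and H\"older's inequalities give
\begin{equation*}
 \|(P_1g-T_1g)(c,\cdot)\|_2\le\|g\|_m\,\mathbf E\big[(1-e^{-e^{\gamma c}I_1})^{m'}\big]^{1/m'}\le C\min(1,e^{\kappa c}).
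\end{equation*}
For $v\in[t,t+1]$ let $\Xi=1-\exp(-e^{\gamma(c-B_v)}I_v)$. By~\eqref{eq:Ct} and the same inequalities,
\begin{equation*}
 \|r_v-\cC_v(c,\cdot)\|_2^2\le\E[r_v(\varphi_v)\,\Xi^2]\le\mathbf E[r_v^{1+m/2}]^{2/m}\,\E[\Xi^{m'}]^{2/m'}\le C\min(1,e^{2\kappa c}).
\end{equation*}
Here we used $1+\frac m2\le m$ and $\E[(e^{-\gamma B_v}I_v)^s]\le C$. Therefore, for $-\kappa<\beta<0$, the function $\Phi_1$ is holomorphic in $\nu$ with values in $\cH_{-\beta}$, and its norm is at most $Ce^{\tau^2/2}$.

If $0<x<p_1$, then by~\eqref{eq:p1} we can choose $\beta$ with
\begin{equation*}
 \max(-\kappa,-\sigma)<\beta<\min\big(0,\tfrac\gamma2-\sigma\big).
\end{equation*}
For this $\beta$, \eqref{eq:fbound} and Lemma~\ref{lemm:resolvent} show that $R_\nu f_1\in\cH_\beta$, with norm at most $Ce^{\tau^2/2}$. Hence $\langle\Phi_1,R_\nu f_1\rangle$ is holomorphic on $0<x<p_1$ and bounded by $Ce^{\tau^2}$.

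The right-hand side of~\eqref{eq:wide} is thus holomorphic on $0<x<p_1$. By~\eqref{eq:Utbound} and Stirling's formula, it is bounded by $Ce^{Cy^2}$ on closed substrips. It agrees with $U$ on $(0,\frac12)$, hence on $(0,p_1)$ by Lemma~\ref{lemm:analytic}. This gives the extension in Proposition~\ref{prop:growth}, together with (i).

\subsection{The bound on one line}
By the identity theorem, \eqref{eq:formula} holds for complex $p$ with $0<x<\frac12$, for every $t$ and $\delta$. Let $x=\frac14$ and $|\tau|\ge1$, and take $t=\delta=1/|\tau|$. The first term of~\eqref{eq:formula} is $O(e^{|\tau|})$ by~\eqref{eq:Utbound}. Stirling's formula gives $|\Theta(p)|^{-1}\le C|y|e^{\pi|y|/2}$. By~\eqref{eq:pairbound}, the second term is at most
\begin{equation*}
 Cy^2\exp\Big(\frac\pi2|y|+\Big(1+\frac{\pi^2}{48}\Big)|\tau|\Big).
\end{equation*}
Since $|\tau|\le2|y|$ and $\frac\pi2+2+\frac{\pi^2}{24}<4$, this proves (ii). The proof of Proposition~\ref{prop:growth} is complete.\qed

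\subsection{Proof of Theorem~\ref{th:main}}
The ratio $\rho=U/U_*$ is holomorphic on $0<x<p_1$. By Stirling's formula, $1/U_*$ is bounded on closed substrips, so $\rho$ also satisfies (i) and (ii). By Proposition~\ref{prop:shift}, $\rho(p+1)=\rho(p)$ for small real $p>0$, and hence on the strip $0<x<p_1-1$. Therefore $\rho$ extends to an entire function of period $1$, with $|\rho(p)|\le Ce^{Cy^2}$ on all of $\C$.

On the lines $x=\frac14$ and $x=\frac54$ we have $|\rho|\le Ce^{5|y|}$. Apply the Phragm\'en--Lindel\"of principle to $e^{5ip}\rho$ in the upper half-strip between these lines, and to $e^{-5ip}\rho$ in the lower one. This gives $|\rho|\le Ce^{5|y|}$ everywhere. Write $\rho(p)=\sum_{n\in\mathbb Z}\rho_ne^{2\pi inp}$. Then $|\rho_n|\le Ce^{5|y|+2\pi ny}$ for every real $y$. Since $5<2\pi$, we get $\rho_n=0$ for $n\ne0$, so $\rho$ is constant.

Finally,
\begin{equation*}
 U(1)=\pi\int_0^1u^{b^2-1}(1+u)^{-2b^2}du=\frac\pi2\,\frac{\Gamma(b^2)^2}{\Gamma(2b^2)}=\frac{\pi^{3/2}\,\Gamma(b^2)}{4^{b^2}\Gamma(\frac12+b^2)}=U_*(1).
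\end{equation*}
So $U=U_*$ on $(0,p_1)$, and on $(0,\frac4{\gamma^2})$ by Lemma~\ref{lemm:analytic}.\qed

\section{Extension to bulk/boundary quotients and to the round metric}\label{sec:extension}

\subsection{Proof of Corollary~\ref{coro:boundary}}
We use two known results on the disk. Remy~\cite{Remy} proved that
\begin{equation*}
 \E[L^s]=(2\pi)^s\,\frac{\Gamma(1-b^2s)}{\Gamma(1-b^2)^s}\qquad\Big(s<\frac4{\gamma^2}\Big).
\end{equation*}
Ang, Remy and Sun~\cite{ARS} proved that for $0<p<\frac2{\gamma^2}$, under the law weighted by $L^{2p}$, the quotient $L^2/(4\sin(\pi b^2)A^{\mathrm H}_p)$ has the Gamma distribution with shape $2p$ and scale $1$. Together they give, for integers $n\ge0$,
\begin{equation}\label{eq:quotient}
 \E\big[(A^{\mathrm H}_p)^{p-n}L^{2n}\big]=\big(\pi\,l(b^2)\big)^p\,\Gamma(1-2b^2p)\,\frac{\Gamma(p+n)}{\Gamma(2p)}\,\big(4\sin\pi b^2\big)^n.
\end{equation}
The case $n=0$, Theorem~\ref{th:main} and~\eqref{eq:Ustar2} give~\eqref{eq:cos}.

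Let now $p<1$ as well, and expand the hyperbolic cosine in~\eqref{eq:cosh}. The terms with $n\ge1$ are nonnegative, so we may integrate term by term. The right-hand side of~\eqref{eq:cosh} becomes
\begin{equation*}
 \frac1\gamma\sum_{n\ge0}\frac{\varkappa^{2n}}{(2n)!}\Gamma(n-p)\Lambda^{p-n}\,\E\big[(A^{\mathrm H}_p)^{p-n}L^{2n}\big]
 =\frac{\Gamma(-p)\Lambda^p}\gamma\,\E\big[(A^{\mathrm H}_p)^p\big]\,{}_2F_1\Big(-p,p;\frac12;\sin^2\frac{\pi b^2}2\Big),
\end{equation*}
by~\eqref{eq:quotient} and $\varkappa^2\sin(\pi b^2)=\Lambda\sin^2(\pi b^2/2)$. The last factor equals $\cos(\pi b^2p)$ by~\eqref{eq:hyp}. By~\eqref{eq:cos}, the whole expression is $\gamma^{-1}\Gamma(-p)\Lambda^pU(p)$, which is the left-hand side of~\eqref{eq:cosh}.\qed

\subsection{The round projective plane}
View $\mathbb{RP}^2$ as the set of lines through the origin of $\R^3$, with area $2\pi$, and let $\angle(x,y)$ be the angle between two lines. The kernel $K^\circ=-\ln\sin\angle$ is the covariance of the zero-mean free field plus the positive constant $1-\ln2$. Let $M^\circ$ be its chaos with respect to the area measure.

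\begin{coro}\label{coro:round}
For $0<p<\frac4{\gamma^2}$, $\alpha=Q-\gamma p$ and $x_0\in\mathbb{RP}^2$,
\begin{equation*}
 \E\Big[\Big(\int_{\mathbb{RP}^2}\big(\sin\angle(x_0,x)\big)^{-\gamma\alpha}M^\circ(dx)\Big)^p\Big]=2^{\frac{\gamma^2p^2}2}\,U_*(p).
\end{equation*}
In particular, taking $\alpha=0$, the total mass satisfies $\E[M^\circ(\mathbb{RP}^2)^{Q/\gamma}]=2^{Q^2/2}\,U_*(Q/\gamma)$.
\end{coro}
\begin{proof}
In stereographic coordinates centered at $x_0$, we have $K^\circ(z,w)=K_\times(z,w)+f(z)+f(w)$ with $f(z)=\ln(1+|z|^2)-\frac12\ln2$. For $v\in[0,1]$ let $M_v$ be the chaos of the kernel $(1-v)K_\times+vK^\circ$ with respect to $d^2z$. Let $\psi\ge0$ be bounded with compact support in $\D\setminus\{0\}$, and consider
\begin{equation*}
 \E\Big[\Big(\int\psi\,e^{\gamma^2(p-1)(1-v)f}\,dM_v\Big)^p\Big].
\end{equation*}
We claim that this does not depend on $v$. Indeed, for mollified fields, with $f$ mollified accordingly, Kahane's interpolation formula shows that the derivative coming from the covariance cancels the one coming from the weight. Uniform integrability allows us to remove the mollification.

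Now let $\psi$ increase to $\big(\frac{2|z|}{1+|z|^2}\big)^{-\gamma\alpha}\frac4{(1+|z|^2)^2}$. At $v=1$ we obtain the left-hand side of the statement. At $v=0$ the weight is $2^{\gamma^2p/2}|z|^{-\gamma\alpha}(1+|z|^2)^{-\gamma^2/2}$, and Theorem~\ref{th:main} applies.
\end{proof}

\begin{rema}
For an integer $1\le n<\frac4{\gamma^2}$, Theorem~\ref{th:main} is an integral of Selberg type:
\begin{equation*}
 \int_{\D^n}\prod_{i=1}^n\frac{|z_i|^{\gamma^2n-2-\frac{\gamma^2}2}}{(1+|z_i|^2)^{\frac{\gamma^2}2}}\prod_{i<j}\big(|z_i-z_j||1+z_i\overline{z_j}|\big)^{-\gamma^2}\prod_{i=1}^nd^2z_i=U_*(n).
\end{equation*}
\end{rema}

\appendix
\section{On some special function identities}
The reflection and duplication formulas for $\Gamma$ give, as meromorphic functions,
\begin{equation}\label{eq:E}
 \mathcal E(v):=\Gamma(1-2v)\cos\pi v=\frac{\sqrt\pi\,\Gamma(1-v)}{4^v\,\Gamma(\frac12+v)}=\frac{\pi v}{\sin(\pi v)\,\Gamma(1+2v)}.
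\end{equation}
Hence
\begin{equation}\label{eq:Ustar2}
 U_*(p)=\big(\pi\,l(b^2)\big)^p\,\frac{\Gamma(p)}{\Gamma(2p)}\,\mathcal E(b^2p).
\end{equation}
We also use two classical facts~\cite[Chapter~15]{DLMF}. For $a_1>a_2$ and $u\to\infty$, and for $|\theta|<\frac\pi2$,
\begin{equation}\label{eq:hyp}
 u^{a_2}\,{}_2F_1(a_1,a_2;a_3;-u)\to\frac{\Gamma(a_3)\Gamma(a_1-a_2)}{\Gamma(a_1)\Gamma(a_3-a_2)},\qquad{}_2F_1\big(-p,p;\tfrac12;\sin^2\theta\big)=\cos2p\theta.
\end{equation}

\begin{lemm}
Let $r,s>0$ with $1<r+s<2$. Then, integrating over the angle first,
\begin{equation}\label{eq:cbeta}
 \int_\C|x|^{2r-2}\big(|x-1|^{2s-2}-|x|^{2s-2}\big)d^2x=\pi\,l(r)\,l(s)\,l(1-r-s).
\end{equation}
\end{lemm}
\begin{proof}
For $r,s>0$ with $r+s<1$, the right-hand side is the classical value of $\int_\C|x|^{2r-2}|x-1|^{2s-2}d^2x$. Write this integral as
\begin{equation*}
 \int_\C\big(|x|^{2r-2}|x-1|^{2s-2}-\mathbf 1_{\{|x|>1\}}|x|^{2r+2s-4}\big)d^2x-\frac\pi{r+s-1}.
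\end{equation*}
With the angle integrated first, the new integral is holomorphic for $\re r,\re s>0$ and $\re(r+s)<2$. For $r+s>1$, the fraction equals $\int_\D|x|^{2r+2s-4}d^2x$. This gives~\eqref{eq:cbeta}.
\end{proof}

\end{document}
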